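\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof that finite-time sequential randomization implies
continuous-time sequential randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a treatment can switch at any moment, sequential randomization may be
imposed either on every finite schedule of visits or on the intensity of the
switching process. Zhang, Joffe and Small (2011) showed that, under four
regularity conditions, the first requirement implies the second. We give a
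short proof that uses only parts of two of those conditions. It consists of
one lemma on the probability of a switch in a short interval, followed by a
comparison of two $L^2$ norms. It involves no densities and no interchange of
limits. The same lemma also yields their converse for Markov processes.
\end{abstract}

\section{Introduction and motivation}\label{s:intro}

In this paper, we give a new proof of the main theorem of \citet{zjs},
hereafter ZJS. The theorem connects two ways of saying that a time-varying
binary treatment has no unmeasured confounders. We begin with the background
and then describe the obstacle that a proof has to overcome.

\subsection{Review of sequential randomization in continuous time}

In the discrete-time theory of \citet{robins}, a treatment is
\emph{sequentially randomized} if each assignment is independent of the
potential outcomes, given the recorded history. \citet{lok} carried this idea
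to continuous time through the intensity of the process that counts treatment
changes. Related martingale formulations appear in \citet{sun} and
\citet{ryalen}. In econometrics, \citet{florens} compare conditional
independence and martingale notions of noncausality, including for counting
processes and Markov processes.

ZJS consider covariates that are recorded only at visits. They introduce
\emph{finite-time sequential randomization} (FTSR), which asks for the
discrete-time assumption on every finite schedule of visits. Their Theorem~4
states that FTSR implies \emph{continuous-time sequential randomization}
(CTSR), and their Theorem~5 gives a converse for Markov processes. Their proof
of Theorem~4, the only one we know, runs through three lemmas. It passes from
left limits to current values, interchanges several limits of conditional
densities, and then reaches the full history by means of cylinder sets and
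martingale convergence.

The closest later result is Theorem~2 of \citet{ohlendorff}. For piecewise
constant processes, it derives exchangeability of the treatment chosen at a
decision time from a fine-grid variant of FTSR. That variant conditions on the
occurrence of one decision and on covariates at earlier grid points, and the
conclusion concerns the choice made rather than the intensity. It does not
cover the theorem considered here.

\subsection{Difficulty posed by the covariates at the current visit}

With visits at $t-h$ and $t$, FTSR says that a change of treatment between the
two visits is unrelated to future potential outcomes. It is tempting to divide
the probability of a change by $h$ and let $h\downarrow0$. However, FTSR
conditions on the covariates at time $t$. These are measured after the change
and may carry information about it.

ZJS deal with this by extending the interval slightly beyond $t$, and we keep
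their idea. We extend it by exactly $\sqrt h$, so that only one limit is taken
and the part before $t$ becomes negligible. The argument of \citet{scheffe}
makes the resulting convergence hold in $L^1$. FTSR then shows that projecting
the intensity onto the past does not reduce its $L^2$ norm, so the intensity
must be a function of the past.

Section~\ref{s:main} states the assumptions and results, and
Section~\ref{s:concl} concludes. Appendix~\ref{a:main} contains the whole
proof of the main theorem, Appendix~\ref{a:markov} proves the converse, and
Appendix~\ref{a:scope} examines the regularity conditions.

\section{Sequential randomization for discretely observed processes}
\label{s:main}

\subsection{The two randomization assumptions}

Let $Z_t=(L_t,A_t,Y^0_t)$, $0\le t\le K$, be a c\`adl\`ag process consisting
of a covariate vector, a treatment $A_t\in\{0,1\}$ and the treatment-free
potential outcome. As in ZJS, the final outcome is the left limit $Y^0_{K-}$;
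accordingly, we take $Y^0_K=Y^0_{K-}$. Let $N_t$ be the number of jumps of $A$
in $(0,t]$. All $\sigma$-fields are completed by the null sets. Put
\[
\cH_t=\sigma(Z_u:u\le t),\qquad
\cF_t=\cH_t\vee\sigma(Y^0_u:0\le u\le K),
\]
and define $\cH_{t-}$ and $\cF_{t-}$ in the same way with $u<t$ in place of
$u\le t$. An \emph{intensity} of $N$ for a filtration is a nonnegative
progressively measurable process $\lambda$ such that
$N_t-\int_0^t\lambda_u\,du$ is a martingale for that filtration.

\begin{definition}
The process satisfies \emph{CTSR} if $N$ has a common intensity for $(\cH_t)$
and $(\cF_t)$.
\end{definition}

For a visit at time $t>0$, write
\[
W_t=(L_{t-},Y^0_{t-}),\qquad X_t=(W_t,A_t).
\]
For finite sets of times $S$ and $T$, write $X_S=(X_u)_{u\in S}$ and
$V_T=(Y^0_{u-})_{u\in T}$.

\begin{definition}
The process satisfies \emph{FTSR} if, for every $t\in(0,K)$ and all finite
sets $S\subset(0,t)$ and $T\subset(t,K]$, the variables $A_t$ and $V_T$ are
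conditionally independent given $(X_S,W_t)$.
\end{definition}

These are Definitions 1 and 3 of ZJS. They also allow a visit at time zero,
where left limits require a convention. Leaving it out only weakens the
hypothesis of Theorem~\ref{thm:main}.

\subsection{Regularity conditions}\label{s:reg}

Given $t\in(0,K)$ and a finite set $S\subset(0,t)$, we always take $h>0$ so
small that $t-h$ is positive and exceeds every point of $S$. The information
available just before the treatment is recorded at time $t$ is then
\[
\cG_h=\sigma(X_S,X_{t-h},W_t)\subset\cH_{t-}.
\]
We use two conditions.
\begin{enumerate}
\item[(R1)] $N$ has an $(\cF_t)$-intensity $\eta$ with continuous paths, and
$\eta\le C$ for a constant $C$.
\item[(R2)] For all such $t$ and $S$, the switching rate
\[
f_h(\delta)=\frac{P(A_{t-h+\delta}\ne A_{t-h}\mid\cG'_h)}{\delta}
\]
satisfies $f_h(h+\varepsilon)-f_h(h)\to0$ in probability as
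$h,\varepsilon\downarrow0$. Here $\cG'_h$ may be $\cG_h$ itself or any
$\sigma$-field with $\cG_h\subset\cG'_h\subset\cF_t$.
\end{enumerate}
They relate as follows to the four conditions in Appendix~C of ZJS.
\begin{itemize}
\item (R1) is part of their first condition. The lower bound on $\eta$ in that
condition is not needed for the main theorem.
\item Their second and third conditions, on joint densities, are not used.
\item (R2) is part of their fourth condition. That condition concerns
$P(A_{t_i+\delta}\ne A_{t_i}\mid Z_{t_1},\ldots,Z_{t_n})/\delta$, with left
limits permitted in the conditioning. It requires right-continuity in
$\delta$, uniformly in $(\delta,t_i)$. Condition (R2) is the case of the
conditioning times $S$, $t-h$ and $t$, with $t_i=t-h$ and $\delta=h$. Note
that $X_u$ and $Z_{u-}$ agree a.s., since (R1) gives $A_u=A_{u-}$ a.s.\ for
each fixed $u$.
\item The wording of the fourth condition leaves room for interpretation, and
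we read it as ZJS do in the proof of their Lemma~10. The conditional
probabilities are evaluated at the observed values of the process, and the
uniformity holds as $t_i$ increases to the next conditioning time. They apply
it first with all of $Z_{t-}$ in the conditioning and then with $A_{t-}$
integrated out. The freedom in $\cG'_h$ covers both forms, and we need only
convergence in probability. Appendix~\ref{a:scope} explains why the times must
be allowed to merge, and why the integrated form is the substantive one.
\end{itemize}

\subsection{The main theorem and a Markovian converse}

\begin{theorem}\label{thm:main}
Under \textup{(R1)} and \textup{(R2)}, FTSR implies CTSR.
\end{theorem}

\begin{proof}
The argument is given in Appendix~\ref{a:main}.
\end{proof}

The lemma behind this theorem also gives Theorem~5 of ZJS. Their statement
lists no regularity conditions, but their proof draws on those of their
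Appendix~C. Like the proof below, it applies to times $t>0$.

\begin{theorem}\label{thm:markov}
Assume \textup{(R1)}, \textup{(R2)} and $\eta>0$. Suppose that CTSR holds and
that $(X_t)$ is Markov. Then, for $0<t<K$ and finite $T\subset(t,K]$, the
vector $V_T$ is conditionally independent of $\cH_{t-}\vee\sigma(A_t)$ given
$W_t$. In particular, $P(A_t=1\mid W_t,V_T)=P(A_t=1\mid W_t)$ and FTSR holds.
\end{theorem}

\begin{proof}
The argument is given in Appendix~\ref{a:markov}.
\end{proof}

\section{Conclusion}\label{s:concl}

Both theorems rest on one fact. The indicator of a treatment change between
$t-h$ and $t$, divided by $h$, behaves like $\eta_t$ whether we condition on
$\cF_{t-h}$ or on the visit record $\cG_h$. The first conditioning includes
the future potential outcomes and the second does not, and FTSR links the two.

One limitation is inherited from ZJS. The theorems concern a general triple
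$(L,A,Y^0)$, and the regularity conditions exclude covariates that reveal a
recent switch exactly. This happens if $L$ contains the outcome
$Y_t=Y^0_t+\Psi\int_0^tA_u\,du$ with $\Psi\ne0$. The joint density assumed by
ZJS does not exist in that case either, because $Y_t-Y^0_t$ has an atom. We
make no claim about that case.

\appendix

\section{Proof that FTSR implies CTSR}\label{a:main}

We use one standard property of intensities: if $H$ is bounded and
$(\cF_t)$-predictable, then $\int H_v\,(dN_v-\eta_v\,dv)$ is an
$(\cF_t)$-martingale \citep[Chapter~II]{bremaud}. For $s<u$, and for a fixed
$t$, write
\[
D(s,u)=\frac{\ind\{A_u\ne A_s\}}{u-s},\qquad D_h=D(t-h,t).
\]

\begin{lemma}\label{lem}
Assume \textup{(R1)} and \textup{(R2)}, and fix $t\in(0,K)$ and a finite set
$S\subset(0,t)$. As $h\downarrow0$, the following limits hold in $L^1$:
\[
\textup{(a)}\quad E[D_h-\eta_t\mid\cF_{t-h}]\to0,\qquad\qquad
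\textup{(b)}\quad E[D_h-\eta_t\mid\cG_h]\to0.
\]
\end{lemma}

\begin{proof}
Fix $s$ and let $I_v=\ind\{A_v\ne A_s\}$ for $v\ge s$. At each jump of $N$,
this indicator changes by $1-2I_{v-}$. Hence
\begin{equation}\label{e:id}
E[I_u\mid\cF_s]
=E\biggl[\int_s^u(1-2I_{v-})\,\eta_v\,dv\biggm|\cF_s\biggr].
\end{equation}
In particular, $EI_u\le C(u-s)$. Using this bound inside the integral, we get
\begin{equation}\label{e:est}
\bigl\|E[D(s,u)-\eta_t\mid\cF_s]\bigr\|_1
\le\frac1{u-s}\int_s^uE|\eta_v-\eta_t|\,dv+C^2(u-s).
\end{equation}
The right side tends to zero as $s,u\to t$, because $\eta$ is bounded and
continuous. This proves (a).

For (b), take $\varepsilon=\sqrt h$. The indicators in $D(t-h,t+\varepsilon)$
and $D(t,t+\varepsilon)$ differ only when $A_t\ne A_{t-h}$, so
\[
\|D(t-h,t+\varepsilon)-D(t,t+\varepsilon)\|_1
\le\frac{Ch}{h+\varepsilon}
+C\varepsilon\Bigl(\frac1\varepsilon-\frac1{h+\varepsilon}\Bigr)
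\le2C\sqrt h.
\]
Since $\cG'_h\subset\cF_t$, this bound and \eqref{e:est} with $s=t$ show that
$f_h(h+\varepsilon)-E[\eta_t\mid\cG'_h]\to0$ in $L^1$. By (R2),
\[
R_h:=f_h(h)-E[\eta_t\mid\cG'_h]=E[D_h-\eta_t\mid\cG'_h]\to0
\qquad\text{in probability}.
\]
Now $R_h\ge-C$, so the negative part satisfies $ER_h^-\to0$, while $ER_h\to0$
by (a). Therefore $E|R_h|=ER_h+2ER_h^-\to0$. Conditioning $R_h$ on $\cG_h$
gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in(0,K)$ and let $\lambda_t=E[\eta_t\mid\cH_{t-}]$. Let $U$ be a
bounded measurable function of $(X_S,V_T)$, where $S\subset(0,t)$ and
$T\subset(t,K]$ are finite. Then $U$ is $\cF_{t-h}$-measurable for small $h$.
FTSR, with earlier visits $S\cup\{t-h\}$, makes $D_h$ and $U$ conditionally
independent given $\cG_h$. Applying Lemma~\ref{lem}(a), this independence and
Lemma~\ref{lem}(b) in turn,
\begin{equation}\label{e:key}
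E[U\eta_t]
=\lim_{h\downarrow0}E[UD_h]
=\lim_{h\downarrow0}E\bigl[U\,E[D_h\mid\cG_h]\bigr]
=\lim_{h\downarrow0}E\bigl[U\,E[\eta_t\mid\cG_h]\bigr]
\le\|U\|_2\,\|\lambda_t\|_2.
\end{equation}
The last step is the Cauchy--Schwarz inequality, together with
$E[\eta_t\mid\cG_h]=E[\lambda_t\mid\cG_h]$.

Because the paths are c\`adl\`ag, the vectors $X_S$ generate $\cH_{t-}$, and
the pairs $(X_S,V_T)$ generate $\cF_{t-}$. The variables $U$ are thus dense in
$L^2(\cF_{t-})$, a space that contains $\eta_t=\lim_{u\uparrow t}\eta_u$.
Letting $U\to\eta_t$ in \eqref{e:key} gives $\|\eta_t\|_2\le\|\lambda_t\|_2$.
Hence
\[
\|\eta_t-\lambda_t\|_2^2=\|\eta_t\|_2^2-\|\lambda_t\|_2^2\le0.
\]
So $\eta_t$ is $\cH_{t-}$-measurable for $0<t<K$, and by continuity also for
$t=K$. The left-continuous process $\eta_t\ind\{t>0\}$ is therefore
$(\cH_t)$-adapted. So is the $(\cF_t)$-martingale $N_t-\int_0^t\eta_u\,du$,
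which is then an $(\cH_t)$-martingale by the tower property. This is CTSR.
\end{proof}

\section{Proof of Theorem~\ref{thm:markov}}\label{a:markov}

Fix $t\in(0,K)$. If $\lambda$ is the common intensity in CTSR, then
$\int(\lambda_u-\eta_u)\,du$ is a continuous martingale of finite variation,
and so vanishes. Thus $\eta_t$ is the left derivative at $t$ of an
$(\cH_u)$-adapted process and is $\cH_{t-}$-measurable.

Let $\xi$ be a bounded measurable function of $V_T$. Since $A_t=A_{t-}$ a.s.,
we have $\sigma(X_u:0<u\le t)=\cH_{t-}$. The Markov property gives
$E[\xi\mid\cH_{t-}]=m(W_t,A_t)$ for a bounded measurable $m$. Let $U$ be a
bounded measurable function of $X_S$, with $S\subset(0,t)$ finite. The
variable $D_hU$ is $\cH_{t-}$-measurable, and $A_t=1-A_{t-h}$ whenever
$D_h\ne0$. Hence
\[
E[D_hU\xi]=E[D_hU\,m(W_t,1-A_{t-h})].
\]
By Lemma~\ref{lem}(a), the left side tends to
$E[\eta_tU\xi]=E[\eta_tU\,m(W_t,A_t)]$. On the right, the factor multiplying
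$D_h$ is $\cG_h$-measurable and uniformly bounded, and almost surely
$A_{t-h}=A_t$ for small $h$. By Lemma~\ref{lem}(b), the right side tends to
$E[\eta_tU\,m(W_t,1-A_t)]$.

The variables $U$ are dense in $L^2(\cH_{t-})$ and $\eta_t>0$, so
$m(W_t,A_t)=m(W_t,1-A_t)$ a.s. It follows that
$E[\xi\mid\cH_{t-}]=m(W_t,0)$ is a function of $W_t$ alone, which is the
first assertion. In particular,
$E[\xi\mid X_S,W_t,A_t]=E[\xi\mid X_S,W_t]$ for every $S$, including the empty
set. This gives the other two assertions.\qed

\section{Scope of the second regularity condition}\label{a:scope}

The three observations below are not used in the proofs.

\emph{The condition can be met.} Suppose that (R1) holds and that $\eta$
remains an intensity when the whole path of $L$ is added to $\cF_0$, as for
external covariates. Then \eqref{e:est} holds for the enlarged filtration,
which contains $\cG_h$ at time $t-h$. With $\cG'_h=\cG_h$, both $f_h(h)$ and
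$f_h(h+\varepsilon)$ differ from $E[\eta_t\mid\cG_h]$ by $o(1)$ in $L^1$, so
(R2) holds.

\emph{The condition cannot be dropped.} Let $Y^0$ and $B$ be independent
stationary Ornstein--Uhlenbeck processes. Given them, let $A_0$ be a fair coin
toss and let $A$ switch at the constant Poisson rate $\eta=1+\Phi(Y^0_K)$,
where $\Phi$ is the normal distribution function. Put $L_t=(2A_t-1)e^{B_t}$.
Then (R1) holds, and the joint densities at distinct times are bounded. FTSR
holds because $A_t=\ind\{L_{t-}>0\}$ a.s. For $t<K$, the law of $Y^0_K$ given
$\cH_{t-}$ is a nondegenerate Gaussian law reweighted by the positive
likelihood $\eta^{N_t}e^{-\eta t}$. So $\eta$ is not $\cH_{t-}$-measurable,
and CTSR fails by the first paragraph of Appendix~\ref{a:markov}. The trouble
is that a visit at $t$ reveals a switch after $t-h$, however small $h$ is.
This is what uniformity over merging visit times has to exclude.

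\emph{The variable $A_{t-}$ should be left out of the conditioning.} Suppose
that $\eta\ge c>0$, as ZJS assume, and that $A_{t-}$ is $\cG'_h$-measurable.
By \eqref{e:id},
$P(A_{t+\varepsilon}\ne A_t\mid\cF_t)\ge c\varepsilon-C^2\varepsilon^2$. On
the event $\{A_{t-}=A_{t-h}\}$, whose probability tends to one, we then have
\[
f_h(h)=0,\qquad
f_h(h+\sqrt h)\ge\frac{c-C^2\sqrt h}{1+\sqrt h}\longrightarrow c,
\]
with a bound that does not depend on the values conditioned upon. Thus the
fourth condition of ZJS, with merging times and all of $Z_{t-}$ in the
conditioning, conflicts with their lower bound on $\eta$. The form with
$A_{t-}$ integrated out, which is the one their argument finally uses, has no
such conflict. Theorem~\ref{thm:main} holds under either form.

\end{document}
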